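# Chiral constraints on the non-resonant mechanism in the reactions $e^++e^-\to N+\bar N+\pi$ and the complex time-like form factors of the nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reactions $e^++e^-\to N+\bar N+\pi$ are studied in the one-photon approximation. The non-resonant current used for them so far contradicts the soft-pion theorem at leading order. With a current that satisfies the theorem, the five structure functions and the double and single invariant-mass distributions of the $\pi^0$ channels are obtained in closed form, exactly in the masses. We then admit arbitrary further contributions, resonant or not, that respect chiral symmetry. Certain coefficients in the dependence on the pion energy remain fixed by the nucleon form factors, up to corrections of second order in the pion mass. Outside a set of measure zero, the coefficients of the unpolarized reaction $e^++e^-\to p+\bar n+\pi^-$ alone determine the five complex form factors $G_E^p,\,G_M^p,\,G_E^n,\,G_M^n,\,G_A$, up to a common phase and complex conjugation. A polarized electron beam removes the conjugation ambiguity.

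## I. Introduction

Above the two-nucleon threshold the nucleon form factors are complex, but the unpolarized cross section of $e^++e^-\to N+\bar N$ contains only $|G_E|$ and $|G_M|$. Their relative phase enters polarization observables [1], and a first result, for the psionic form factors of the proton, has appeared only recently [2]. The phase between proton and neutron form factors does not enter the two-body observables at a given energy, since the final states differ. For the axial form factor $G_A$ in this region we know of no data.

The reactions with one additional pion are measured by BESIII [3]. Gakh, Konchatnij, Merenkov and Tomasi-Gustafsson gave the general formalism for $N\bar N\pi^0$ and calculated the distributions of the non-resonant mechanism [4]. The calculation was extended to nucleon polarization [5] and to charged pions [6]. These papers use a pseudoscalar $\pi NN$ vertex and keep only pole graphs. Similar models exist for charmonium decays [7, 8]. It was noted in Ref. [7] that the pseudovector vertex differs from the pseudoscalar one by a contact term.

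In pion electroproduction such contact terms are fixed by the soft-pion theorem [9, 10], which is also used there to measure $G_A$. Access to the time-like $G_A$ through $\bar p+n\to\pi^-+\ell^++\ell^-$ was proposed in Ref. [11], within a tree model with a generalized Goldberger–Treiman relation. We take over the soft-pion theorem and the pole extrapolation of Chew and Low [12] as known tools.

In this paper we first replace the distributions of Ref. [4] by those of the chirally consistent current. We then find the part of the cross section that is independent of the reaction model, and we invert it. Unpolarized data are thereby shown to contain all the relative phases mentioned above, as well as $|G_A|$. To our knowledge these results are new.

Section II describes the hadronic current and states the assumptions, and Sec. III contains the kinematics. The non-resonant distributions and the soft-pion limit are derived in Sec. IV. The form factors are reconstructed in Sec. V. Sections VI and VII give the discussion and the conclusion. The Dirac algebra is collected in two appendices.

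## II. Formalism

We consider
$$e^-(k_1)+e^+(k_2)\to N(p_1)+\bar N(p_2)+\pi(k)\tag{1}$$
in the channels $p\bar p\pi^0$, $n\bar n\pi^0$ and $p\bar n\pi^-$. The electron mass, radiative corrections and strong isospin breaking are neglected. The pion and nucleon masses are $m$ and $M$, and
$$q=k_1+k_2,\quad s=q^2=W^2,\quad p=p_1-p_2,\quad \tau=\frac{s}{4M^2},\quad \beta^2=1-\frac1\tau .$$
With $s_i=(p_i+k)^2$ and $s_{12}=(p_1+p_2)^2$ we define
$$d_i=s_i-M^2,\qquad d_\pm=d_1\pm d_2,\qquad \Pi=d_1d_2,\qquad D=\Pi-m^2s .$$
Then $s_{12}=s+m^2-d_+$. The labels of $d_1$ and $d_2$ are opposite to those of Ref. [4].

### A. The structure of the hadronic tensor

The product of the hadronic currents, summed over the final spins, is [4]
$$H_{\mu\nu}=\sum J_\mu J_\nu^*=H_1\tilde g_{\mu\nu}+H_2\tilde k_\mu\tilde k_\nu+H_3\tilde p_\mu\tilde p_\nu+H_4(\tilde p_\mu\tilde k_\nu+\tilde k_\mu\tilde p_\nu)+iH_5(\tilde p_\mu\tilde k_\nu-\tilde k_\mu\tilde p_\nu).\tag{2}$$
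The tilde denotes the projection orthogonal to $q$. The cross section is $d\sigma=\alpha^2L^{\mu\nu}H_{\mu\nu}\,dR_3/(8\pi^3s^3)$, with the leptonic tensor and phase space of Ref. [4]. Since the lepton current is conserved, we need $J\cdot e$ only for real vectors $e$ with $e\cdot q=0$.

### B. Invariant amplitudes and the soft-pion theorem

We write $J=J^B+J^R$, where the non-resonant (Born) part is
$$J^B\!\cdot e=\frac{g_c}{2M}\,\bar u(p_1)\Big[\gamma_5\hat k\,S(p_1+k)\,\Gamma^{(1)}+\Gamma^{(2)}S(-p_2-k)\,\gamma_5\hat k+\mathcal G\,\gamma_5\hat e\Big]v(p_2).\tag{3}$$
Here $S(P)=(\hat P-M)^{-1}$ and $\Gamma^{(j)}=F_1^{(j)}\hat e+F_2^{(j)}\hat q\hat e/(2M)$. All form factors are taken at $s$, with $G_M=F_1+F_2$ and $G_E=F_1+\tau F_2$. In terms of the $\pi^0NN$ constant $g$ and of $g_A=G_A(0)$, the channels are specified as follows.

| Channel | $g_c$ | $(1)$ | $(2)$ | $\mathcal G$ |
|---|---|---|---|---|
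| $N\bar N\pi^0$ | $g$ (up to sign) | $N$ | $N$ | $0$ |
| $p\bar n\pi^-$ | $\sqrt2\,g$ | $n$ | $p$ | $G_A(s)/g_A$ |

We also use the abbreviations
$$a_j=G_M^{(j)},\qquad b_j=G_E^{(j)}/\sqrt\tau,\qquad A=\beta\,\mathcal G .$$

Everything else is contained in six invariant amplitudes $R_n(d_1,d_2)$:
$$J^R\!\cdot e=\frac{g_c}{2M}\,\bar u\gamma_5\Big[R_1\hat e+R_2\,p\cdot e+R_3\,k\cdot e+R_4[\hat k,\hat e]+(R_5\,p\cdot e+R_6\,k\cdot e)\hat k\Big]v .\tag{4}$$
Up to constant linear combinations these are Ball's amplitudes [13], which have no kinematic singularities. Only the first two structures survive at $k=0$.

The soft-pion theorem [9, 10] states that $J^R$ vanishes at $k=0$ in the chiral limit. We recall the argument for the present channel. The divergence of $\langle N\bar N|T\,A^a_\nu\,j_\mu|0\rangle$ is the matrix element of the commutator of the axial charge with $j_\mu$. The pion pole of this correlator gives $f_\pi J_\mu$. The rest, multiplied by $k^\nu$, vanishes as $k\to0$ unless the axial current is attached to an outgoing leg. With $g/M=g_A/f_\pi$, these attachments give the first two terms of Eq. (3). The commutator is zero for $\pi^0$. For $\pi^-$ it is the charged axial current, whose induced pseudoscalar part drops out because $e\cdot q=0$. This gives the third term.

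The sign of the third term can be checked for point-like particles by putting $e=q$. The nucleon graphs then give $-\gamma_5\hat k$, the pion-pole graph gives $\gamma_5(\hat k-\hat q)$, and $\gamma_5\hat q$ cancels their sum. For $e\cdot q=0$ the pion-pole graph is proportional to $k\cdot e$, and we include it in $R_3$.

At fixed $s>4M^2$ we therefore assume:

1. The $R_n$ are analytic and bounded in a neighbourhood of $d_1=d_2=0$, uniformly as $m\to0$.
2. $R_1(0,0)$ and $R_2(0,0)$ are $O(m^2)$.

Both conditions hold for the tree graphs of any chirally symmetric Lagrangian, with any resonances and contact terms. For pion energies of order $m$, loops of soft pions add terms of relative order $m^2\ln m$. This last statement is the standard chiral power counting [14], which we use without rederiving it.

The Dirac equation brings Eq. (3) to the form (Appendix A)
$$J^B\!\cdot e=g_c\,\bar u\gamma_5\Big[B\,\hat q\hat e+C\,\hat e+\frac{2p_1\cdot e}{d_2}\mathcal F_2-\frac{2p_2\cdot e}{d_1}\mathcal F_1\Big]v,\tag{5}$$
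$$B=\frac{a_1}{d_1}+\frac{a_2}{d_2}+\frac{F_2^{(1)}+F_2^{(2)}}{4M^2},\qquad C=\frac{\mathcal G+a_1-a_2}{2M},\qquad \mathcal F_j=F_1^{(j)}-\frac{F_2^{(j)}}{2M}\hat q .\tag{6}$$
The pseudoscalar currents of Refs. [4–6] correspond to
$$R_1=F_1^{(2)}-F_1^{(1)}-\mathcal G,\qquad R_2=\frac{F_2^{(1)}+F_2^{(2)}}{2M}.\tag{7}$$
For $\pi^0$ this violates condition 2 whenever $F_2\ne0$. For $\pi^-$ it does so unless $F_2^p=-F_2^n$ and $G_A/g_A=F_1^p-F_1^n$.

## III. Kinematics

We work in the c.m.s., with the $z$ axis along $\mathbf p$ and with $k=(\omega,k_\perp,0,k_z)$. The Dalitz plot is parametrized by the pion energy $\omega$ and by $\eta=-d_-/d_+$:
$$d_{1,2}=W\omega(1\mp\eta).\tag{8}$$
From $p^2=4M^2-s_{12}$ and $k\cdot p=q\cdot p=d_-/2$ one finds
$$|\mathbf p|^2=s-4M^2+m^2-2W\omega+\eta^2\omega^2,\qquad k_z=\frac{\eta\omega(W-\omega)}{|\mathbf p|},\qquad k_\perp^2=\omega^2-m^2-k_z^2 .\tag{9}$$
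For small $m$, a ray with fixed $|\eta|<\beta$ enters the physical region at $\omega\simeq m(1-\eta^2/\beta^2)^{-1/2}$. All rays meet at $\omega=0$, where the nucleon and antinucleon poles cross and $k_\perp^2=-m^2$.

The nonzero components of the tensor are
$$\begin{aligned}H^{yy}&=-H_1,& H^{zz}&=-H_1+k_z^2H_2+|\mathbf p|^2H_3+2k_z|\mathbf p|H_4,\\ H^{xx}&=-H_1+k_\perp^2H_2,& H^{xz}&=(H^{zx})^*=k_\perp\big[k_zH_2+|\mathbf p|(H_4-iH_5)\big].\end{aligned}\tag{10}$$
Let $\mathbf n$ be the direction of the electron in these axes and $P_e$ its longitudinal polarization. Then $L^{ij}=s(\delta^{ij}-n_in_j-iP_e\epsilon^{ijl}n_l)$ and $dR_3=\pi\,ds_1ds_2\,d\Omega_n/(16s)$, so that
$$\frac{d\sigma}{ds_1ds_2\,d\Omega_n}=\frac{\alpha^2}{128\pi^2s^3}\Big[\sum_i(1-n_i^2)H^{ii}-2n_xn_z\,\mathrm{Re}\,H^{xz}-2P_en_y\,\mathrm{Im}\,H^{xz}\Big].\tag{11}$$
The five angular functions are linearly independent. Unpolarized data thus give $H^{xx}$, $H^{yy}$, $H^{zz}$ and $\mathrm{Re}\,H^{xz}$ at every point of the Dalitz plot, and a polarized beam adds $\mathrm{Im}\,H^{xz}$.

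## IV. Continuum (non-resonant) contribution

### A. Double and single distributions in the neutral channels

In this subsection $J=J^B$, and no expansion is made. We set
$$T=|F_1|^2-\tau|F_2|^2,\qquad r=\mathrm{Re}(F_2G_M^*),\qquad Q=8m^2T+\frac{2\Pi}{M^2}\big(|G_M|^2-|F_1|^2\big).$$
With $B=G_Md_+/\Pi+F_2/(2M^2)$, the traces of Appendix A give
$$\begin{aligned}
H_1/g^2&=-2D|B|^2,\\
H_2/g^2&=\frac{Qd_-^2}{4\Pi^2}-\frac{8s|G_M|^2}{\Pi}-\frac{2s\,r\,d_+}{M^2\Pi}-\frac{s|F_2|^2}{2M^4},\\
H_3/g^2&=\frac{Qd_+^2}{4\Pi^2}+\frac{s|F_2|^2}{2M^4},\\
H_4/g^2&=-\frac{Qd_+d_-}{4\Pi^2}+\frac{s\,r\,d_-}{M^2\Pi},\\
H_5/g^2&=\frac{4(s_1-s_2)}{\beta^2\,\Pi}\,\mathrm{Im}(G_EG_M^*).
\end{aligned}\tag{12}$$
Equations (10)–(12) are the fully differential cross section. In Refs. [4, 5] the non-resonant mechanism has $H_5=0$. Here it produces a beam-spin asymmetry.

Integration over $\mathbf n$ gives $d\sigma/ds_1ds_2=\alpha^2\sum_iH^{ii}/(48\pi s^3)$. With $\sigma_0=\alpha^2g^2/(48\pi s^3)$ the result is
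$$\frac{1}{\sigma_0}\frac{d\sigma}{ds_1ds_2}=-K_1\frac{d_+^2}{\Pi^2}+\frac{K_2-K_3d_++K_4d_+^2}{\Pi}+K_5-K_6d_++K_7\Pi .\tag{13}$$
The coefficients depend on $s$ only:
$$\begin{gathered}
K_1=4m^2\big(s|G_M|^2+2M^2|G_E|^2\big),\qquad K_2=8m^2\big(s|G_M|^2+m^2T\big),\\
K_3=8m^2(T+2\tau r),\qquad K_4=2\big(|G_M|^2+T\big),\\
K_5=\frac{4(s+m^2)r+2\big[\tau(s-4M^2)-(\tau+1)m^2\big]|F_2|^2}{M^2},\\
K_6=\frac{2(\tau-1)|F_2|^2}{M^2},\qquad K_7=\frac{|F_2|^2}{M^4}.
\end{gathered}\tag{14}$$

At fixed $s_{12}$ the sum $d_+$ is fixed, $\Pi=(d_+^2-d_-^2)/4$, and $|d_-|\le\ell$, where $\ell^2=(1-4M^2/s_{12})(d_+^2-4m^2s)$. Integrating over $s_1$, we obtain
$$\begin{aligned}\frac1{\sigma_0}\frac{d\sigma}{ds_{12}}={}&\frac{2}{d_+}\big(K_2-2K_1-K_3d_++K_4d_+^2\big)\ln\frac{d_++\ell}{d_+-\ell}-\frac{8K_1\ell}{d_+^2-\ell^2}\\&+\ell\Big[K_5-K_6d_++\frac{K_7}{12}(3d_+^2-\ell^2)\Big].\end{aligned}\tag{15}$$
For $F_2=0$ this reduces to the distribution of Ref. [4], as it must.

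At fixed $s_1$ one has $d\sigma/ds_1=\sigma_0[I(d_2^+)-I(d_2^-)]$, where
$$\begin{aligned}
I(d_2)={}&\frac{K_1}{d_2}+\Big(\frac{K_2-2K_1}{d_1}-K_3+K_4d_1\Big)\ln d_2+\frac{d_2^2}{2}\Big(\frac{K_4}{d_1}-K_6+K_7d_1\Big)\\
&+d_2\Big(2K_4+K_5-K_6d_1-\frac{K_3}{d_1}-\frac{K_1}{d_1^2}\Big),\\
d_2^\pm={}&m^2+\frac{(d_1+m^2)(s-s_1-M^2)\pm\sqrt{\lambda(s_1,M^2,m^2)\,\lambda(s,s_1,M^2)}}{2s_1},
\end{aligned}\tag{16}$$
and $\lambda$ is the Källén function.

The size of the change is seen most simply for a pion at rest, $d_1=d_2=mW$. There Eq. (13) becomes
$$\frac1{\sigma_0}\frac{d\sigma}{ds_1ds_2}=\frac{8(s_{12}-4M^2)}{s}\,|G_E|^2 .\tag{17}$$
The pseudoscalar current gives the same expression with $|F_1|^2$ in place of $|G_E|^2$. The ratio of the two does not tend to one as $m\to0$.

### B. The soft-pion limit in all channels

Let $\omega\sim m\to0$. The velocities of the pion in the rest frames of the nucleon and of the antinucleon are $\mathbf w_j=(\xi_j,0,\zeta_j)$, with
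$$\xi_{1,2}=\frac{k_\perp}{\sqrt\tau\,\omega\,(1\mp\eta)},\qquad \zeta_{1,2}=\frac{\eta\mp\beta^2}{\beta(1\mp\eta)} .\tag{18}$$
We write $J^i=g_c\sqrt\tau\,\chi_1^\dagger Y^i\chi_2$ with two-component spinors, and define
$$h^{ij}=\frac{H^{ij}}{2g_c^2\tau}=\tfrac12\mathrm{Tr}\,Y^iY^{j\dagger}.$$
The remainder $J^R$ does not contribute at leading order, and Appendix B gives
$$\begin{aligned}
Y^x&=a_1\xi_1-a_2\xi_2+i\sigma_y\Lambda,\qquad\qquad \Lambda=a_1\zeta_1+a_2\zeta_2-A,\\
Y^y&=i\sigma_z(a_1\xi_1+a_2\xi_2)-i\sigma_x\Lambda,\\
Y^z&=b_1\zeta_1-b_2\zeta_2-i\sigma_y(b_1\xi_1+b_2\xi_2).
\end{aligned}\tag{19}$$
Using $\xi_1\zeta_2+\xi_2\zeta_1=(\xi_1-\xi_2)/\beta$, we find
$$\begin{aligned}
h^{xx,yy}&=|a_1\xi_1\mp a_2\xi_2|^2+|\Lambda|^2,\\
h^{zz}&=|b_1\xi_1+b_2\xi_2|^2+|b_1\zeta_1-b_2\zeta_2|^2,\\
h^{xz}&=\xi_1U_1+\xi_2U_2,
\end{aligned}\tag{20}$$
where
$$U_{1,2}=A\,b_{1,2}^*\mp\Omega/\beta,\qquad \Omega=a_1b_2^*+a_2b_1^* .\tag{21}$$

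For $\pi^0$ this gives $H^{xz}=-8g^2s\,k_\perp k_z\,G_MG_E^*/\Pi$. The same limit follows from the covariant result (12), which checks both calculations. The current of Ref. [4] gives $|G_M|^2$ in place of $G_MG_E^*$.

The phase appears because the emission vertex is $\boldsymbol\sigma\cdot\mathbf w_j$. The interference of emissions from the two legs therefore measures the spin correlation of the pair.

## V. Determination of the form factors

The current is now the full $J^B+J^R$. The corrections to Eq. (20) are of first order in $\omega$ and depend on the unknown $R_n$. We show how to remove them.

### A. Extrapolation in the pion energy

At fixed $s$ and $\eta$ we define the measurable functions
$$f_y(\omega)=\omega^2h^{yy},\qquad f_z(\omega)=\omega^2h^{zz},\qquad f_{xz}(\omega)=\omega^2h^{xz}/k_\perp ,$$
and the combinations of form factors
$$\Phi_y=\Big|\frac{a_1}{1-\eta}+\frac{a_2}{1+\eta}\Big|^2,\qquad \Phi_z=\Big|\frac{b_1}{1-\eta}+\frac{b_2}{1+\eta}\Big|^2,\qquad \Psi=\frac{U_1}{1-\eta}+\frac{U_2}{1+\eta}.\tag{22}$$
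For any remainder that satisfies conditions 1 and 2,
$$\begin{aligned}
-\tau f_y(0)/m^2&=\Phi_y,\\
-\tau f_z(0)/m^2&=\Phi_z+O(m^2),\\
\sqrt\tau\,f_{xz}'(0)&=\Psi+O(m^2),\\
\tfrac12f_y''(0)+\Big(1-\frac{\eta^2}{\beta^2}\Big)\frac{f_y(0)}{m^2}&=|\Lambda|^2+O(m^2).
\end{aligned}\tag{23}$$

To prove this, treat $\omega$ and $k_\perp$ as independent variables, with $m^2$ in Eq. (9) replaced by $k^2$. The couplings and the functions $R_n$ keep their physical values. By the implicit function theorem, $|\mathbf p|$ and $k_z/\omega$ are analytic near $\omega=k_\perp=0$ and even in $k_\perp$. The momenta and the boosted spinors are then analytic too.

By Eqs. (4), (8) and (A1), $\omega Y^i$ is analytic and vanishes at the origin. By condition 2, its linear part is $\omega$ times the expression (19), up to coefficients $O(m^2)$. Hence $\omega^2h^{ij}$ is analytic, and its quadratic part is given by Eq. (20) to the same accuracy.

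A rotation by $\pi$ about the $z$ axis shows that $h^{ii}$ is even in $k_\perp$ and $h^{xz}$ is odd. All three functions $f$ are therefore power series in $\omega$ and $k_\perp^2$:
$$\begin{aligned}
f_i&=\frac{\Phi_i}{\tau}k_\perp^2+Z_i\,\omega^2+O(\omega^3,\ \omega k_\perp^2,\ k_\perp^4),\qquad Z_y=|\Lambda|^2,\\
f_{xz}&=\frac{\Psi}{\sqrt\tau}\,\omega+O(\omega^2,\ k_\perp^2),
\end{aligned}\tag{24}$$
where the displayed coefficients hold up to $O(m^2)$.

We now return to the physical mass, for which
$$k_\perp^2=-m^2+\omega^2(1-\eta^2/\beta^2)+O(m^2\omega^2,\ \omega^3).$$
This has no term linear in $\omega$. The first-order corrections in Eq. (24) thus feed only odd powers of $\omega$ in $f_i$, and only even powers in $f_{xz}$, up to terms of higher order. Reading off the other coefficients gives Eq. (23), with an error $O(m^2)$ in every line.

It remains to show that the first line is exact. For $e$ along the $y$ axis only two structures survive in Eqs. (4) and (5). With $B'=B+R_4/M$ and $C'=C+R_1/(2M)$, the traces give
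$$\tau h^{yy}=D|B'|^2+2Md_-\,\mathrm{Re}(B'C'^*)+(s_{12}-4M^2)|C'|^2 .\tag{25}$$
Only the first term has a double pole at $\omega=0$, where $D=-m^2s$. This proves the first line of Eq. (23), without any use of chiral symmetry.

The point $\omega=0$ is unphysical, but the coefficients can be obtained from physical data. Take four energies $\omega_j=c_jm$, with fixed distinct $c_j>(1-\eta^2/\beta^2)^{-1/2}$, and replace each $f$ by its cubic interpolating polynomial. The Taylor remainder at these points is $O(m^4)$. The errors of $f(0)$, $f'(0)$ and $f''(0)$ are then $O(m^4)$, $O(m^3)$ and $O(m^2)$, so all four relations hold with error $O(m^2)$.

By the same scaling, a change of $h^{ij}$ by $\varepsilon$ at the four points changes the left sides of Eq. (23) by $O(\varepsilon)$. With soft loops included, the error is therefore $O(m^2\ln m)$. No term linear in $m$ remains.

A nearby resonance need not be expanded in $\omega$. Suppose the $R_n$ are rational functions of bounded degree with known denominators. This covers contact terms, meson poles, and baryon resonances of constant width with arbitrary complex couplings. The $H_n$ are bilinear in the invariant amplitudes, with polynomial coefficients. By Eqs. (9) and (10), $|\mathbf p|^2f_i$ and $|\mathbf p|f_{xz}$ become polynomials in $\omega$ after multiplication by the squared moduli of the denominators. Finitely many physical points then give the left sides of Eq. (23) with no interpolation error.

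### B. Reconstruction of the moduli and phases

*Neutral channels.* Here $\Psi=-4\eta\,G_MG_E^*/[\beta\sqrt\tau(1-\eta^2)]$. On any ray with $\eta\neq0$,
$$\frac{G_MG_E^*}{|G_MG_E|}=-\frac{\beta\,\Psi}{\eta(1-\eta^2)\sqrt{\Phi_y\Phi_z}} .\tag{26}$$
The cosine of the relative phase follows from unpolarized data, and the sine from the beam asymmetry. The constant $g$ and the luminosity cancel in this ratio.

*Charged channel.* We use three distinct values of $\eta$. The quadratic polynomial
$$(1-\eta^2)^2\Phi_y=|a_1|^2(1+\eta)^2+|a_2|^2(1-\eta)^2+2(1-\eta^2)\,\mathrm{Re}(a_1a_2^*)$$
gives $|a_1|$, $|a_2|$ and $\mathrm{Re}(a_1a_2^*)$. This includes the cosine of the phase between $G_M^n$ and $G_M^p$. In the same way $\Phi_z$ gives $|b_1|$, $|b_2|$ and $\mathrm{Re}(b_1b_2^*)$.

Subtracting the now known quantity $|a_1\zeta_1+a_2\zeta_2|^2$ from $|\Lambda|^2$ leaves
$$|A|^2-2\zeta_1\,\mathrm{Re}(a_1A^*)-2\zeta_2\,\mathrm{Re}(a_2A^*).$$
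After multiplication by $1-\eta^2$, the functions $1,\zeta_1,\zeta_2$ form a basis of the quadratic polynomials, so all three coefficients are determined. Finally, $\mathrm{Re}\,\Psi$ gives $\mathrm{Re}\,U_1$ and $\mathrm{Re}\,U_2$.

Regard complex numbers as vectors in a plane. Vectors with given scalar products are unique up to a rotation or reflection. Therefore *the single structure function $H_1$ determines $G_M^n$, $G_M^p$ and $G_A$ up to a common phase and conjugation*, with no exceptional case. The pair $(b_1,b_2)$ is determined up to its own phase and conjugation.

To connect the two sets, let $V_j$ be the value of $U_j$ with $b_{1,2}$ replaced by $b_{1,2}^*$. *All five form factors are determined up to a common phase and conjugation, provided that*
$$\mathrm{Im}(U_1U_2^*)\ne0,\qquad \big|V_1\,\mathrm{Re}\,U_2-V_2\,\mathrm{Re}\,U_1\big|\ne\big|\mathrm{Im}(V_1V_2^*)\big| .\tag{27}$$

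Indeed, take a second solution and use the common phase and conjugation to make its $(a_1,a_2,A)$ equal to the true values. Its electric pair is then $e^{i\varphi}(b_1,b_2)$ or $e^{i\varphi}(b_1^*,b_2^*)$.

In the first case $\mathrm{Re}[(e^{-i\varphi}-1)U_j]=0$ for $j=1,2$. The first condition (27) says that $U_1$ and $U_2$ span the plane, so $e^{i\varphi}=1$.

In the second case the numbers $z_j=e^{-i\varphi}V_j$ have real parts $\mathrm{Re}\,U_j$. Taking the modulus of the identity
$$z_1\,\mathrm{Re}\,z_2-z_2\,\mathrm{Re}\,z_1=i\,\mathrm{Im}(z_1z_2^*)$$
contradicts the second condition (27). This proves the statement.

Each condition says that a real polynomial in the form factors is nonzero (square both sides of the second). Neither polynomial vanishes identically. For $a_1=2i\beta$, $a_2=0$, $b_1=1$, $b_2=i$, $A=1$ one has $U=(-1,\,2-i)$ and $V=(3,\,i-2)$, and the conditions read $-1\neq0$ and $\sqrt{17}\ne3$. The exceptional set therefore has measure zero.

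If in addition $\mathrm{Im}(a_1a_2^*)$ and $\mathrm{Im}(b_1b_2^*)$ are nonzero, each step is a smooth operation: a square root of a positive number or a nonsingular linear system. The second-order errors of Eq. (23) then give second-order errors in the form factors.

Complex conjugation reverses the signs of $\mathrm{Im}\,U_j$, which by Eq. (27) are not both zero. The beam asymmetry thus removes the last discrete ambiguity.

*Three channels together.* The second derivative in Eq. (23) can be avoided if both neutral channels are measured. Suppose the four electromagnetic form factors are nonzero. Then $\Phi_y$, $\Phi_z$ and Eq. (26) give their moduli and the cosines of the four successive phase differences $\theta_j$ around the cycle $G_M^n,\,G_M^p,\,G_E^p,\,G_E^n$.

We use the closed-loop argument of Moravcsik [15]. The $\theta_j$ add up to zero modulo $2\pi$. A second solution reverses the signs of a subset of them, whose sum must be a multiple of $\pi$. Up to conjugation, this subset has at most two elements, and a single element equal to $0$ or $\pi$ changes nothing. The solution is therefore unique up to a common phase and conjugation, unless two of the $\theta_j$ add up to a multiple of $\pi$.

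Once $\Omega$ is known, $A$ follows from the two linear equations $\mathrm{Re}(Ab_{1,2}^*)=\mathrm{Re}(U_{1,2}\pm\Omega/\beta)$, provided $\mathrm{Im}(b_1b_2^*)\neq0$.

## VI. Discussion

The difference from the earlier non-resonant distributions can be large. For $|G_E|=|G_M|$ with relative phase $\phi$, the result of Ref. [4] exceeds Eq. (17) by the factor
$$|F_1/G_E|^2=1+\frac{2\tau(1-\cos\phi)}{(\tau-1)^2}.$$
As an illustration, this factor is 7 for $\tau=1.5$ ($s\simeq5.3\ \mathrm{GeV}^2$) and $\phi=60^\circ$.

Equations (12)–(17) are exact for the current (3) over the whole Dalitz plot. Away from the soft region they describe only one contribution to the cross section, as do those of Ref. [4]. Equation (23) refers to the full cross section.

The nearest resonance is the $\Delta(1232)$, at the distance $\delta=(M_\Delta^2-M^2)/(2M)\simeq0.34$ GeV. Since $\omega Y^i$ contains $J^R$ with a factor $\omega$, the three kinds of coefficients depend on it differently.

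| Coefficient | Dependence on $J^R$ | Scale of the $\Delta$ correction |
|---|---|---|
| $f_y(0),\ f_z(0)$ | none | none |
| $f'_{xz}(0)$ | linear in $R_n(0,0)$ | $m^2/(M\delta)\simeq0.06$ |
| $f_y''(0)$ | also quadratic, and first derivatives | $m^2/\delta^2\simeq0.17$ |

These scales are to be multiplied by ratios of transition to elastic couplings. They assume that the resonance denominator is kept in the interpolation. The three-channel reconstruction uses only the first two rows.

Equation (26) applies also on a charmonium peak, where the strong amplitude is isoscalar and does not excite the $\Delta$. It would give the cosine of the phase whose sine was measured in Ref. [2], with no polarimeter.

The error estimates of Sec. V are statements about orders in $m$ at fixed $s$. We have not computed the coefficients of the loop terms, nor the statistical cost of the extrapolation, and both are needed before an application to data. The expansion requires $W\omega\ll s-4M^2$, so it fails near threshold. It also requires the pion to be soft with respect to both baryons, which cannot be arranged at very large $s$ (compare Ref. [16]).

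## VII. Conclusion

The pseudoscalar non-resonant current for $e^++e^-\to N+\bar N+\pi$ omits contact terms that are of leading order for soft pions. Restoring them gives the closed expressions (12)–(16) for the neutral channels, including a nonzero beam-spin asymmetry.

For any reaction mechanism that satisfies the two conditions of Sec. II, the coefficients (23) are fixed by the nucleon form factors up to second order in the pion mass, and one of them is fixed exactly. In the unpolarized $p\bar n\pi^-$ channel they generically determine the four electromagnetic form factors and the axial form factor, with their relative phases, up to complex conjugation.

## Appendix A: Dirac algebra and traces

The Dirac equation gives
$$\bar u\gamma_5\hat k\,S(p_1+k)=\bar u\gamma_5\Big(1+\frac{2M\hat k}{d_1}\Big),\qquad S(-p_2-k)\gamma_5\hat k\,v=\gamma_5\Big(1+\frac{2M\hat k}{d_2}\Big)v .\tag{A1}$$
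The pseudoscalar current results from dropping $\mathcal G$ and the two unit terms. The latter contribute
$$\gamma_5\Gamma^{(1)}+\Gamma^{(2)}\gamma_5=\gamma_5\Big[\big(F_1^{(1)}-F_1^{(2)}\big)\hat e+\frac{F_2^{(1)}+F_2^{(2)}}{2M}\hat q\hat e\Big].\tag{A2}$$
Substituting $k=q-p_1-p_2$, we have between $\bar u\gamma_5$ and $v$
$$\begin{aligned}
\hat k\hat e&\to\hat q\hat e-2p_2\cdot e,& \hat k\hat q\hat e&\to d_1\hat e+2M\hat q\hat e+2(p_2\cdot e)\hat q,\\
\hat e\hat k&\to-\hat q\hat e-2p_1\cdot e,& \hat q\hat e\hat k&\to-d_2\hat e+2M\hat q\hat e-2(p_1\cdot e)\hat q .
\end{aligned}\tag{A3}$$
Equations (A1)–(A3) give Eq. (5). They also give $\hat q\hat e\to\frac12[\hat k,\hat e]-p\cdot e$, and hence Eq. (7).

The spin sums are $\langle X,X'\rangle=\mathrm{Tr}[(\hat p_1-M)X(\hat p_2-M)\bar X']$. Using $(s-d_1)(s-d_2)=s\,s_{12}+D$, one finds
$$\begin{gathered}
\langle\hat q\hat e,\hat q\hat e'\rangle=-2D\,e\cdot e'-4s\big[(p_1\cdot e)(p_2\cdot e')+(p_2\cdot e)(p_1\cdot e')\big],\\
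\langle1,1\rangle=2s_{12},\qquad \langle\hat q,1\rangle=-2M(2s-d_+),\qquad \langle\hat q,\hat q\rangle=2D+8M^2s,\\
\langle\hat q\hat e,1\rangle=2(s-d_2)\,p_2\cdot e-2(s-d_1)\,p_1\cdot e,\qquad \langle\hat q\hat e,\hat q\rangle=4Ms\,p\cdot e .
\end{gathered}\tag{A4}$$
For a unit vector $e$ along $y$ one also has $\langle\hat e,\hat e\rangle=2(s_{12}-4M^2)$ and $\langle\hat q\hat e,\hat e\rangle=2Md_-$. This gives Eq. (25).

For $\pi^0$ the bracket in Eq. (5) is $B\hat q\hat e+2(\rho\cdot e)\mathcal F$, with $\rho=p_1/d_2-p_2/d_1$. From Eq. (A4),
$$\begin{aligned}
\langle\mathcal F,\mathcal F\rangle&=2s|G_M|^2+2m^2|F_1|^2-2d_+\mathrm{Re}(F_1G_M^*)+\frac{D|F_2|^2}{2M^2},\\
\langle\hat q\hat e,\mathcal F\rangle&=-2s\,G_M^*\,p\cdot e+2\Pi F_1^*\,\rho\cdot e .
\end{aligned}$$
Since $\tilde p_{1,2}=(\pm\tilde p-\tilde k)/2$, the tensor is
$$\begin{aligned}H_{\mu\nu}/g^2={}&-2|B|^2\big[D\tilde g_{\mu\nu}+s(\tilde k_\mu\tilde k_\nu-\tilde p_\mu\tilde p_\nu)\big]+\big(8s|G_M|^2+Q\big)\tilde\rho_\mu\tilde\rho_\nu\\&-4s\big(BG_M^*\,\tilde p_\mu\tilde\rho_\nu+B^*G_M\,\tilde\rho_\mu\tilde p_\nu\big).\end{aligned}\tag{A5}$$
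Inserting $\tilde\rho=(d_+\tilde p-d_-\tilde k)/(2\Pi)$ gives Eq. (12).

With Eqs. (9) and (10), the sum of the diagonal components is
$$\begin{aligned}
\sum_i\frac{H^{ii}}{g^2}={}&|G_M|^2\Big(\frac{6Dd_+^2}{\Pi^2}+\frac{8m^2s-2d_+^2}{\Pi}\Big)+Q\Big(\frac{(s-4M^2)d_+^2}{4\Pi^2}-\frac{d_+-m^2}{\Pi}\Big)\\
&+\frac r{M^2}\Big(4(s+d_+)-\frac{s\,d_+(d_++4m^2)}{\Pi}\Big)+\frac{|F_2|^2}{2M^4}\big[2D+s(s_{12}-4M^2)\big].
\end{aligned}\tag{A6}$$
Collecting the powers of $\Pi$ gives Eqs. (13) and (14). Here one uses $|G_M|^2-|F_1|^2=2r-|F_2|^2$ and $(\tau-1)T=\tau|G_M|^2-|G_E|^2$.

## Appendix B: Two-component reduction

At $k=0$ the spinors boosted from rest are, in the Dirac representation,
$$u=\mathcal N\begin{pmatrix}\chi_1\\ \varrho\,\sigma_z\chi_1\end{pmatrix},\qquad v=\mathcal N\begin{pmatrix}-\varrho\,\sigma_z\chi_2\\ \chi_2\end{pmatrix},\qquad \mathcal N^2=\frac W2+M,\qquad \varrho=\frac{\beta W}{W+2M}.$$
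Replacing $\hat e$ by $\gamma^i$, and denoting by $\mathbf z$ the unit vector along the $z$ axis, we obtain
$$\bar u\,\Gamma^{(j)i}v=W\chi_1^\dagger X_j^i\chi_2,\quad \mathbf X_j=(a_j\sigma_x,\,a_j\sigma_y,\,b_j\sigma_z),\qquad \bar u\gamma_5\gamma^iv=i\beta W\chi_1^\dagger(\mathbf z\times\boldsymbol\sigma)^i\chi_2 .\tag{B1}$$
At leading order the propagators in Eq. (3) are $\sum u\bar u/d_1$ and $-\sum v\bar v/d_2$. Let $(\omega_j,\boldsymbol\kappa_j)$ be the pion momentum in the rest frame of particle $j$. Then $d_j\simeq2M\omega_j$ and $\mathbf w_j=\boldsymbol\kappa_j/\omega_j$. In the respective rest frames, $\bar u\gamma_5\hat ku$ and $\bar v\gamma_5\hat kv$ both reduce to $2M\boldsymbol\sigma\cdot\boldsymbol\kappa_j$. Therefore
$$Y^i=(\boldsymbol\sigma\cdot\mathbf w_1)\,X_1^i-X_2^i\,(\boldsymbol\sigma\cdot\mathbf w_2)+iA\,(\mathbf z\times\boldsymbol\sigma)^i .\tag{B2}$$
Multiplying out the Pauli matrices gives Eq. (19).
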